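\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}

\newcommand{\og}{\overline{g}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\od}{\overline{d}}
\newcommand{\odelta}{\overline{\delta}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oG}[1]{\overline{\Gamma_{#1}^+}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sn}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

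\begin{document}

\title{The Escobar problem for the $\sigma_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $\sigma_k$-analogue of Escobar's problem on compact manifolds of dimension at least $2k$ with umbilic boundary, assuming local conformal flatness only when $k\geq3$. Every metric in the positive $k$-cone with nonnegative mean curvature is conformal to a $\sigma_k$-flat metric of constant $H_k$-curvature which minimizes the associated trace quotient. We also bound the minimum sharply in terms of the Yamabe constant of the boundary.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $(X^{n+1},g_0)$ be a compact connected Riemannian manifold with nonempty boundary $M^n$, and put $N=n+1$. Escobar~\cite{Escobar1992} asked whether $g_0$ is conformal to a scalar flat metric whose boundary has constant mean curvature $H$. He approached this higher-dimensional Riemann mapping problem by minimizing a Sobolev trace quotient; see~\cite{Almaraz2010,Marques2005,MayerNdiaye2017} for its later history.

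The question has a fully nonlinear counterpart. The $\sigma_k$-curvature of Viaclovsky~\cite{Viaclovsky2000} is the $k$-th elementary symmetric function of the Schouten tensor $P$. It is elliptic on the cone $\Gamma_k^+$ of metrics with $\sigma_1,\dotsc,\sigma_k>0$, and it is variational when $k\leq2$ or $g_0$ is locally conformally flat. In these cases S.\ Chen~\cite{Chen2009} found the matching boundary curvature $H_k$, with $H_1=H$. For $N\neq2k$, the conformal gradient of
\[ \mE_k(g) := \int_X\sigma_k^g\,\dvol_g+\oint_M H_k^g\,\dvol_{\og}, \qquad \og:=g\rvert_{TM}, \]
is a multiple of $(\sigma_k,H_k)$. Case and Wang~\cite{CaseWang2018} proved a Dirichlet principle for $\mE_k$ and began the study of the problem
\begin{equation}
\label{eqn:problem}
g\in\oG{k}, \qquad \sigma_k^g=0 \ \text{ in $X$}, \qquad H_k^g=\text{constant}>0 \ \text{ on $M$}.
\end{equation}
For $k\geq2$ the interior equation is degenerate elliptic, and the boundary condition is itself a nonlinear equation of second order.

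Earlier work on~\eqref{eqn:problem} concerns special geometries. On the hemisphere, Case and Wang conjectured a sharp trace inequality and classified the solutions satisfying a pinching condition~\cite{CaseWang2018}. They later classified local minimizers for $k=2$ and $4\leq N\leq6$, leaving their existence open~\cite{CaseWang2020}. For smooth solutions, the pinching condition was removed by Wu~\cite{Wu2026} when $k=2$ and by X.\ Chen and Wei~\cite{ChenWei2026} in general. Case, Moreira and Wang~\cite{CaseMoreiraWang2019} formulated~\eqref{eqn:problem} on general manifolds and found examples of nonuniqueness by bifurcation. General existence theorems are available for the nondegenerate equation $\sigma_k=1$, both on closed manifolds~\cite{ChangGurskyYang2002,GeWang2006,GuanWang2003b,LiLi2003,ShengTrudingerWang2007} and with a first order boundary condition on $H$~\cite{Chen2009,HeSheng2011,JinLiLi2007,LiNguyen2014}.

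We solve~\eqref{eqn:problem} on manifolds with umbilic boundary. Set
\[ \mC_k:=\left\{g\in[g_0] : g\in\Gamma_k^+,\ H^g\geq0\right\}, \qquad Y_k(X):=\inf_{g\in\mC_k}\frac{\mE_k(g)}{\Vol_g(M)^{\frac{N-2k}{n}}}. \]
Our main result is the following:

\begin{thm}
\label{thm:main}
Let $k\geq2$ and let $(X^N,g_0)$, $N\geq2k$, be a compact connected Riemannian manifold with nonempty umbilic boundary $M$ and with $\mC_k\neq\emptyset$. If $k\geq3$, suppose that $g_0$ is locally conformally flat. Then $Y_k(X)>0$, and some minimizing sequence for $Y_k(X)$ converges uniformly to a metric $g=e^{2u}g_0$ with the following properties.
\begin{enumerate}
\item $u\in C^{0,1}(X)\cap C^{1,1}_{\mathrm{loc}}(X\setminus M)$ and $u\rvert_M\in C^{1,1}(M)$. The mean curvature of $g$ exists at every point of $M$ and lies between two positive constants.
\item $\Vol_g(M)=1$, and
\[ g\in\oG{k} \ \text{ and } \ \sigma_k^g=0 \ \text{ a.e.\ in $X$}, \qquad H_k^g=Y_k(X) \ \text{ a.e.\ on $M$}. \]
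\end{enumerate}
\end{thm}

The $H_k$-curvature involves only the normal derivative of $u$ and two derivatives of $u\rvert_M$, so the equations in (2) have their pointwise meaning. When $k=2$ nothing is assumed about the Weyl tensor, in any dimension $N\geq4$. In dimension four, $\mE_2$ is a conformal invariant, and S.\ Chen~\cite[Proposition~1]{Chen2009} showed that $\mC_2\neq\emptyset$ if $\mE_2$ and the Yamabe constant of $(X,M)$ are positive. Hence the $\sigma_2$-term in the Chern--Gauss--Bonnet formula can be moved to the boundary and spread evenly there:

\begin{cor}
Let $(X^4,g_0)$ be compact and connected, with nonempty umbilic boundary, positive Yamabe constant, and $\mE_2(g_0)>0$. Then $g_0$ is conformal to a metric, with the regularity of Theorem~\ref{thm:main}, for which $\sigma_1\geq0$, $\sigma_2=0$ and $H_2=1$.
\end{cor}

As in the Yamabe problem, compactness comes from a comparison with the model. The flat unit ball has $H_k=c_{n,k}$ and trace quotient $Y_\ast$, where
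\[ c_{n,k}:=\frac{n!}{(n+1-k)!\,(2k-1)!!}, \qquad Y_\ast:=c_{n,k}\,\omega_n^{\frac{2k-1}{n}}, \qquad \omega_n:=\Vol(S^n). \]
Our second result bounds $Y_k(X)$ by the classical Yamabe constant $Y$ of the \emph{boundary}.

\begin{thm}
\label{thm:inequality}
Under the hypotheses of Theorem~\ref{thm:main}, every component $M_1$ of $M$ satisfies
\begin{equation}
\label{eqn:inequality}
Y_k(X)\leq Y_\ast\left(\frac{Y(M_1)}{Y(S^n)}\right)^{k-\frac12}\leq Y_\ast .
\end{equation}
Moreover, $Y_k(X)=Y_\ast$ if and only if $X$ is conformally equivalent to the ball.
\end{thm}

On the ball, the last assertion is the trace inequality conjectured in~\cite{CaseWang2018}, for metrics in $\mC_k$. The ``only if'' assertion uses the positive mass theorem in dimension $N$. It is not needed for Theorem~\ref{thm:main}.

The proofs start from the formula
\begin{equation}
\label{eqn:intro/Hk}
H_k=\int_0^H\sigma_{k-1}\left(P\rvert_{TM}+\tfrac12(H^2-s^2)\og\right)ds
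\end{equation}
for umbilic boundaries. It exhibits $H_k$ as the total $\sigma_k$-curvature of an infinitely thin layer across which the mean curvature drops from $H$ to $0$. We therefore approximate~\eqref{eqn:problem} by Neumann problems in which $\sigma_k$ concentrates at $M$. The main analytic step is a bound for the gradient and the tangential Hessian which depends on the mass of the layer but not on its thickness. With it we can prescribe the measure $H_k\dvol_{\og}$ of a $\sigma_k$-flat metric. Taking this measure to be the volume element of a Yamabe metric on $M_1$ gives~\eqref{eqn:inequality}. The idea of building a test metric from the classical Yamabe problem by solving an auxiliary equation is due to Sheng, Trudinger and Wang~\cite{ShengTrudingerWang2007} in the closed case. When $Y_k(X)<Y_\ast$, blow-up is excluded by a Liouville theorem for nonsmooth solutions on the half-space.

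We do not treat non-umbilic boundaries, where $H_k$ need not be elliptic on $\mC_k$, or dimensions $N<2k$. We also do not prove that second derivatives transverse to $M$ remain bounded up to $M$.

Section~\ref{sec:bg} collects the algebraic and variational facts that we need. Section~\ref{sec:boundary} contains the estimates and the solution of the prescribed measure problem. We prove~\eqref{eqn:inequality} in Section~\ref{sec:inequality} and the Liouville theorem in Section~\ref{sec:liouville}. The proofs of both theorems are completed in Section~\ref{sec:minimizers}.

\section{Background}
\label{sec:bg}

Throughout, $k\geq2$ and $\gamma:=N-2k\geq0$. In particular, $n\geq3$.

\subsection{Elementary symmetric functions}

For a symmetric matrix $W$, let $T_j(W)=\partial\sigma_{j+1}/\partial W$ be the $j$-th Newton tensor. We use the following standard facts; see~\cite{CaffarelliNirenbergSpruck1985}. The set $\Gamma_k^+=\{\sigma_1,\dotsc,\sigma_k>0\}$ is an open convex cone which contains the positive definite matrices. On it, $\log\sigma_k$ is concave, $T_j>0$ for $j<k$, and the Maclaurin inequalities hold. Given a unit vector $e$, let $W^\top$ be the restriction of the form $W$ to $e^\perp$, and let $\xi$ be the component of $We$ in $e^\perp$. Then
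\begin{equation}
\label{eqn:split}
\sigma_j(W)=W(e,e)\,\sigma_{j-1}(W^\top)-T_{j-2}(W^\top)(\xi,\xi)+\sigma_j(W^\top).
\end{equation}
In particular $T_{j-1}(W)(e,e)=\sigma_{j-1}(W^\top)$, so $W\in\Gamma_k^+$ implies $W^\top\in\Gamma_{k-1}^+$.

\begin{lem}
\label{lem:algebra}
Let $W\in\Gamma_k^+$ be an $N\times N$ matrix, and put $T=T_{k-1}(W)$ and $\mT=\tr T$. Then
\[ \sigma_k(W)\leq C\,\mT\,T(e,e)^{\frac1{k-1}}. \]
If $W^\top\leq\Lambda I$, then $W\geq-C\Lambda I$ and $|TW|\leq C(\sigma_k(W)+\Lambda\mT)$. Here $C=C(N)$.
\end{lem}

\begin{proof}
Let $\lambda_1\geq\dotsb\geq\lambda_N$ be the eigenvalues of $W$, and let $\lambda'=(\lambda_2,\dotsc,\lambda_N)\in\Gamma_{k-1}^+$. The least eigenvalue of $T$ is $m^{k-1}:=\sigma_{k-1}(\lambda')$. The Maclaurin inequalities give $\sigma_j(\lambda')\leq Cm\,\sigma_{j-1}(\lambda')$ for $j=k-1,k$. Hence
\[ \sigma_k(W)=\lambda_1\sigma_{k-1}(\lambda')+\sigma_k(\lambda')\leq Cm\,\sigma_{k-1}(W)\leq Cm\mT. \]
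If $W^\top\leq\Lambda I$, then $\lambda_2\leq\Lambda$ by interlacing. Since $\sigma_1(\lambda')>0$, it follows that $|\lambda_i|\leq C\Lambda$ for $i\geq2$. This bounds all but one eigenvalue of $TW$ by $C\Lambda\mT$. The last one is controlled by $\tr(TW)=k\sigma_k(W)$.
\end{proof}

For a number $h$ and a symmetric $n\times n$ matrix $Q$, define
\[ B(h,Q):=\int_0^h\sigma_{k-1}\left(Q-\tfrac{s^2}{2}I\right)ds, \qquad S(h,Q):=\frac{\partial B}{\partial Q}=\int_0^hT_{k-2}\left(Q-\tfrac{s^2}{2}I\right)ds. \]
We call $(h,Q)$ an \emph{admissible pair} if $h\geq0$ and $Q-\frac12h^2I\in\oG{k-1}$.

\begin{lem}
\label{lem:B}
Let $(h,Q)$ be an admissible pair.
\begin{enumerate}
\item $S(h,Q)\geq ch^{2k-3}I$, where $c=c(n,k)>0$.
\item If $(h',Q')$ is admissible, $h'\leq h$ and $Q'\leq Q$, then $B(h',Q')\leq B(h,Q)$.
\item $B(h,Q)\leq c_{n,k}\left(\frac2n\tr Q\right)^{k-1/2}$, and equality forces $h^2=\frac2n\tr Q$.
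\end{enumerate}
\end{lem}

\begin{proof}
Write $Q-\frac12s^2I=Q_0+\frac12(h^2-s^2)I$ with $Q_0\in\oG{k-1}$. Expanding $T_{k-2}$ in terms of the nonnegative tensors $T_i(Q_0)$, $i\leq k-2$, and keeping the term $i=0$ gives (1). For (2), we have $B(h',Q')\leq B(h',Q)\leq B(h,Q)$. For (3), put $m=(\frac2n\tr Q)^{1/2}\geq h$. The Maclaurin inequality gives
\[ B(h,Q)\leq\binom{n}{k-1}\int_0^h\left(\frac{m^2-s^2}{2}\right)^{k-1}ds, \]
and the claim follows from $\int_0^m\bigl(\frac{m^2-s^2}{2}\bigr)^{j}ds=\frac{j!}{(2j+1)!!}m^{2j+1}$.
\end{proof}

\subsection{Manifolds with umbilic boundary}

Let $X$ satisfy the hypotheses of Theorem~\ref{thm:main}. For $g\in[g_0]$, let $t$ be the distance to $M$ and let $\eta=-\partial_t$ be the outward unit normal. The metric $g_u:=e^{2u}g$ has mean curvature $e^{-u}(H+\eta u)$ and Schouten tensor
\[ P[u]:=P-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g. \]
Eigenvalues of $P[u]$ are always taken with respect to $g$. If $w=u-v$, then
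\begin{equation}
\label{eqn:convex}
P[(1-\theta)u+\theta v]=(1-\theta)P[u]+\theta P[v]+\theta(1-\theta)\left(\tfrac12|\nabla w|^2g-dw\otimes dw\right).
\end{equation}
For $0\leq\theta\leq1$ the last term lies in $\oG{k}$, because $(-1,1,\dotsc,1)\in\oG{k}$ when $N\geq2k$.

\begin{lem}
\label{lem:background}
There is a metric in $\mC_k$ for which $M$ is totally geodesic.
\end{lem}

\begin{proof}
After a small perturbation we have $g\in\mC_k$ with $H>0$. Extend $H$ to a collar independently of $t$. Put $z=e^{-t/\delta}$ and $u=-\delta Hz$, cut off away from $M$. Then $H^{g_u}=0$. Uniformly as $\delta\to0$,
\[ P[u]=P+\delta^{-1}Hz\,dt^2+O(z)+o(1), \qquad P[u]^\top=P^\top+H^2\left(z-\tfrac12z^2\right)g^\top+o(1). \]
The first formula shows that $P[u]\in\Gamma_k^+$ where $z\leq z_0$, for a small fixed $z_0$. Where $z\geq z_0$, the same follows from both formulas and~\eqref{eqn:split}.
\end{proof}

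We fix such a metric $g$ as background, with volume elements $dv$ on $X$ and $dA$ on $M$. On a collar $0\leq t\leq2t_0$,
\begin{equation}
\label{eqn:collar}
g=dt^2+g_t, \qquad \partial_tg_t\rvert_{t=0}=0.
\end{equation}
Bars denote intrinsic operations on the level sets of $t$. On the collar put
\[ h[u]:=-\partial_tu, \qquad Q[u]:=P^\top-\onabla^2u+\od u\otimes\od u-\tfrac12|\onabla u|^2g_t, \qquad B[u]:=B(h[u],Q[u]). \]
Then
\begin{equation}
\label{eqn:tangential}
P[u]^\top=Q[u]-\tfrac12h[u]^2g_t+O(t|\nabla u|).
\end{equation}
On $M$ we have $h[u]=e^uH^{g_u}$. The Gauss equation gives $\tr Q[u]=e^{2u}\oJ$, where $2(n-1)\oJ$ is the scalar curvature of $\og_u$. For an umbilic boundary~\cite[(4)]{Chen2009},
\[ H_k=\sum_{j=0}^{k-1}\frac{(n-j)!}{(n+1-k)!\,(2k-2j-1)!!}H^{2k-2j-1}\sigma_j(P^\top). \]
Expanding the integrand in~\eqref{eqn:intro/Hk} gives the same sum. Thus $H_k^{g_u}=e^{-(2k-1)u}B[u]$, and
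\[ \nu_u:=\sigma_k^{g_u}\dvol_{g_u}+H_k^{g_u}\dvol_{\og_u}=e^{\gamma u}m_u, \qquad m_u:=\sigma_k(P[u])\,dv+B[u]\,dA, \]
as measures on $X$.

Let $\mC=\{u\in C^\infty(X):g_u\in\mC_k\}$, which is convex by~\eqref{eqn:convex}, and let $\overline{\mC}$ be its closure in $C^0(X)$. Put $\mu:=\mE_k(g)>0$. By~\cite[Lemma~2.2 and Proposition~2.3]{CaseWang2018}, there is a functional $\mS$ on $C^\infty(X)$ with first variation $\nu_u$ and second variation
\begin{equation}
\label{eqn:second}
\left.\frac{d^2}{ds^2}\right|_{s=0}\mS(u+s\Upsilon)=\gamma\int\Upsilon^2d\nu_u+\int_XT_{k-1}(\nabla\Upsilon,\nabla\Upsilon)+\oint_MS_{k-1}(\onabla\Upsilon,\onabla\Upsilon).
\end{equation}
The last two terms are computed in $g_u$, and $S_{k-1}$ is a positive combination of the tensors $H^{2k-2i-3}T_i(P^\top)$, $i\leq k-2$. If $\gamma>0$, then $\mS(u)=\gamma^{-1}\mE_k(g_u)$, so $\mS(u+c)=e^{\gamma c}\mS(u)$ for constants $c$. If $\gamma=0$, then $\mE_k(g_u)=\mu$ for all $u$, and $\mS(u+c)=\mS(u)+\mu c$.

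Since $\nu_u\geq0$, the functional $\mS$ is monotone on $\mC$. Hence $\mS(u-c)\leq\mS(v)\leq\mS(u+c)$ whenever $|u-v|\leq c$, and $\mS$ extends to a continuous monotone functional on $\overline{\mC}$. Set
\[ \mN:=\left\{u\in\overline{\mC}:\mS(u)=\mS(0)\right\}, \qquad V(u):=\oint_Me^{nu}dA. \]
Each element of $\overline{\mC}$ differs from an element of $\mN$ by a constant, and $\nu_u(X)=\mu$ on $\mN\cap\mC$. Therefore
\begin{equation}
\label{eqn:Yk}
Y_k(X)=\inf_{u\in\mN}\mu V(u)^{-\gamma/n}.
\end{equation}

\begin{lem}
\label{lem:N}
Let $v\in\mN$.
\begin{enumerate}
\item The function $v$ has a zero.
\item For every $u\in\mN\cap\mC$ we have $\int(u-v)\,d\nu_u\geq0$.
\item The integrals of $\Psi=e^{(N-2)v/2}$ over $X$ and over each level set $\{t=s\}$, $0\leq s\leq2t_0$, are at most $C\min\Psi$, where $C=C(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from monotonicity. By~\eqref{eqn:second}, $\mS$ is convex on $\mC$, so $\mS(v)\geq\mS(u)+\int(v-u)\,d\nu_u$. This gives (2). For (3) we may assume $v\in\mC$. Since $g_v$ has positive scalar curvature and $\eta\Psi\geq0$, the function $\Psi$ is the potential of a nonnegative measure with respect to the Neumann Green's function of the conformal Laplacian of $g$. That Green's function lies between $c>0$ and $Cd(x,y)^{2-N}$. So $\min\Psi$ is at least $c$ times the mass of the measure, and the integrals are at most $C$ times this mass.
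\end{proof}

Finally, we specify a class of nonsmooth conformal factors. A function $u$ is \emph{admissible} if
\begin{itemize}
\item it is locally Lipschitz and locally semiconcave up to the boundary, it is $C^{1,1}_{\mathrm{loc}}$ in the interior, and $u\rvert_M\in C^{1,1}_{\mathrm{loc}}$;
\item $P[u]\in\oG{k}$ a.e., and $(h[u],Q[u])$ is an admissible pair a.e.\ on $M$.
\end{itemize}
This definition is local and makes sense for any metric of the form~\eqref{eqn:collar}. It depends only on the metric $g_u$. By semiconcavity, the one-sided derivative $h[u]$ exists everywhere on $M$ and is the pointwise limit of $h[u](\cdot,t)$ as $t\to0$. If $h[u]\geq c$ a.e.\ on $M$, then
\begin{equation}
\label{eqn:semiconcave}
u(x,t)\leq u(x,0)-ct+Ct^2
\end{equation}
locally for all $x$, and so $h[u]\geq c$ everywhere. We define $H_k^{g_u}$, $m_u$ and $\nu_u$ for admissible $u$ by the formulas above.

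\section{The boundary value problem}
\label{sec:boundary}

In this section we construct $\sigma_k$-flat metrics with prescribed $H_k\dvol_{\og}$. We begin with the thin layer estimate. As in the interior estimates of Guan--Wang~\cite{GuanWang2003a} and S.\ Chen~\cite{Chen2005}, the good term comes from differentiating $|\nabla u|^2g$ twice, and admissibility bounds the gradient by second derivatives. The new feature is that the right-hand side is only integrable in the normal direction.

\begin{prop}
\label{prop:estimate}
Let $u\in\mC$ satisfy $\eta u=0$, and put $\psi=\sigma_k(P[u])$. Let $\rho=\rho(t)\geq0$ be smooth, with $\int_0^{2t_0}\rho\leq\Lambda$ and $t\rho\leq\Lambda$. Suppose that for some $R\geq1$ and $\Theta\geq0$,
\[ \psi\leq R^{2k-1}\rho, \qquad |\onabla\log\psi|^2+|\onabla^2\log\psi|\leq\Lambda\left(\Theta+1+|\nabla u|^2+|\onabla^2u|\right) \]
on the collar. Then for every $\delta\in(0,1)$,
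\[ |\nabla u|^2+|\onabla^2u|\leq\delta\Theta+C_\delta R^2 \quad\text{on } \{t\leq t_0\}, \]
where $C_\delta$ depends only on $\delta$, $\Lambda$, $k$ and $g$.
\end{prop}

\begin{proof}
Put $\phi=-u$, $W=P[u]$, $T=T_{k-1}(W)$, $\mT=\tr T$ and $T^{tt}=T(\partial_t,\partial_t)$. The linearization of the equation with respect to $\phi$ is
\[ Lw:=\langle T,\nabla^2w\rangle+2T(\nabla\phi,\nabla w)-\mT\langle\nabla\phi,\nabla w\rangle. \]
Since $\tr W^\top>0$ and $n\geq3$, we have $\oDelta\phi\geq\frac14|\nabla\phi|^2-C$. Let $\lambda$ be the largest eigenvalue of $\onabla^2\phi$. For a large constant $C_0$, the function $U:=\lambda+|\onabla\phi|^2+C_0$ therefore satisfies
\[ 1+|\nabla\phi|^2+|\onabla^2\phi|\leq CU, \qquad \lambda\geq cU-C. \]
Lemma~\ref{lem:algebra} gives $|TW|\leq C(\psi+U\mT)$. It also gives
\begin{equation}
\label{eqn:key}
\psi\leq CR^2\mT+R\rho\,T^{tt}.
\end{equation}
Indeed, the first term bounds $\psi$ where $T^{tt}\leq R^{2k-2}$, and the second bounds it elsewhere by hypothesis.

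\emph{Step 1: Tangential differentiation.}
Let $Z$ be a local vector field with bounded derivatives which is tangent to the level sets of $t$. Pull back the equation by the flow of $Z$, and denote by a dot the derivative in the flow parameter at zero. Then $\dot\phi=Z\phi$, and $\dot g$ is the Lie derivative of $g$. From $\langle T,\dot W\rangle-\tr(TW\dot g)=Z\psi$ we get
\begin{equation}
\label{eqn:first-derivative}
L(Z\phi)=Z\psi+O(\psi+U\mT).
\end{equation}
At a point where $\dot g=0$, the symmetric matrix $g^{-1/2}Wg^{-1/2}$ has second derivative $\ddot W-\frac12(\ddot gW+W\ddot g)$. Concavity of $\log\sigma_k$ gives
\[ \langle T,\ddot W\rangle-\tr(TW\ddot g)\geq\psi Z^2\log\psi. \]
At the same point, the formula for the Schouten tensor gives
\[ \langle T,\ddot W\rangle=L(Z^2\phi)+2T(\nabla Z\phi,\nabla Z\phi)-\mT|\nabla Z\phi|^2+O\bigl(\mT(U+|\nabla Z\phi|)\bigr). \]
The error comes from the variations of the metric, its Christoffel symbols and its Schouten tensor. Thus, wherever $\dot g=0$,
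\begin{equation}
\label{eqn:second-derivative}
L(Z^2\phi)\geq\mT|\nabla Z\phi|^2-2T(\nabla Z\phi,\nabla Z\phi)-C\mT(U+|\nabla Z\phi|)-C\psi(\Theta+U).
\end{equation}

\emph{Step 2: The test function.}
For $K\geq1$, to be chosen, define $b(t)$ by $b(0)=0$ and $b'=Ke^{-Kt}\int_0^t\rho$. Since $e^{-Kt}\geq1-Kt$,
\[ 0\leq b\leq\Lambda, \qquad b'(0)=0, \qquad 0\leq b'\leq\Lambda K, \qquad b''\geq K\rho-2\Lambda K^2. \]
Let $\zeta(t)$ be a cutoff which equals $1$ for $t\leq t_0$ and vanishes near $2t_0$. Let $x_0$ be a maximum point of $\zeta^2e^bU$. As $b$ is bounded independently of $K$, it suffices to bound $\zeta^2U$ at $x_0$ by $\delta\Theta+C_\delta R^2$ and then to rename $\delta$. So we may assume that $U(x_0)$ is large and at least $\delta\Theta$.

Extend a unit $\lambda$-eigenvector at $x_0$ to a tangential field $Z$ which is independent of $t$ and satisfies $\onabla Z(x_0)=0$. Then $\dot g(x_0)=0$. Complete $E_1=Z$ to an orthogonal tangential frame $E_1,\dotsc,E_n$ with $|E_a|=|Z|$, and put
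\begin{align*}
\widetilde U&:=\onabla^2\phi(Z,Z)+|Z|^2\left(|\onabla\phi|^2+C_0\right)\\
&\phantom{:}=Z^2\phi-(\onabla_ZZ)\phi+\sum_a(E_a\phi)^2+C_0|Z|^2.
\end{align*}
Then $\widetilde U\leq|Z|^2U$, with equality at $x_0$. Apply~\eqref{eqn:second-derivative} to $Z$, and~\eqref{eqn:first-derivative} to $\onabla_ZZ$ and the $E_a$. The term $2T(\nabla E_1\phi,\nabla E_1\phi)$ in $L\bigl((E_1\phi)^2\bigr)$ cancels the second term on the right of~\eqref{eqn:second-derivative}. Also $|\nabla Z\phi|\geq Z^2\phi=\lambda\geq cU$ at $x_0$. Hence, at $x_0$,
\begin{equation}
\label{eqn:LU}
L\widetilde U\geq\mT|\nabla Z\phi|^2-C\mT\bigl(U^{3/2}+|\nabla Z\phi|\bigr)-C\psi(\Theta+U)\geq c\mT U^2-C_1\delta^{-1}\psi U.
\end{equation}

\emph{Step 3: The maximum principle.}
Put $\omega=2\log\zeta+b-\log|Z|^2$. Then $\log\widetilde U+\omega$ has a local maximum at $x_0$. If $x_0\in M$, its $t$-derivative vanishes there, because $\partial_t\phi$, $\partial_tg_t$ and $b'$ vanish identically on $M$. So in all cases its gradient is zero and its Hessian is nonpositive at $x_0$. By~\eqref{eqn:LU},
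\begin{align*}
0&\geq U^{-1}L\widetilde U-T(\nabla\omega,\nabla\omega)+L\omega\\
&\geq c\mT U-C_1\delta^{-1}\psi+K\rho\,T^{tt}-C\mT\left(K^2+\zeta^{-2}+(K+\zeta^{-1})\sqrt U\right).
\end{align*}
We may assume $C_1\geq1$. Choose $K=C_1\delta^{-1}R$ and use~\eqref{eqn:key}. The terms containing $\rho$ cancel, and we obtain $\zeta^2U\leq C_\delta R^2$ at $x_0$.
\end{proof}

These bounds suffice to pass to the limit in the boundary condition, even though normal derivatives need not converge on $M$.

\begin{lem}
\label{lem:stability}
Let $g_j\to g$ in $C^\infty_{\mathrm{loc}}$ on a possibly noncompact manifold with boundary, all metrics being of the form~\eqref{eqn:collar} in a common collar. Let $u_j$ be admissible for $g_j$, with $u_j\to u$ locally uniformly. Suppose that $\nabla u_j$ and $\onabla^2u_j$ are locally uniformly bounded up to the boundary, and that $\nabla^2u_j$ is locally uniformly bounded in the interior. Then $u$ is admissible and $m_{u_j}\to m_u$ weakly.
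\end{lem}

\begin{proof}
We work locally. By Lemma~\ref{lem:algebra}, $\nabla^2u_j\leq Cg_j$. So $u$ is semiconcave, and~\eqref{eqn:semiconcave} with $c=0$ passes to the limit. Thus $h[u]\geq0$ on $M$.

Recall that the minors of the Hessian converge weakly-$\ast$ along a uniformly convergent sequence which is bounded in $C^{1,1}$. With the convexity of $\oG{k}$, this gives $P[u]\in\oG{k}$ and $\sigma_k(P[u_j])\rightharpoonup\sigma_k(P[u])$ in the interior. It also gives $B[u_j]\rightharpoonup B[u]$ on each level set $\{t=s\}$ with $s>0$. As $s\to0$, the functions $u(\cdot,s)$ are bounded in $C^{1,1}$ and $h[u](\cdot,s)$ converges boundedly and pointwise. Hence $B[u](\cdot,s)\rightharpoonup B[u](\cdot,0)$, and likewise for each $u_j$. For the same reason~\eqref{eqn:tangential} shows that $(h[u],Q[u])$ is admissible a.e.\ on $M$.

It remains to prove that for $\chi\in C_c^\infty(M)$, each of the functions $u$ and $u_j$ satisfies
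\begin{equation}
\label{eqn:layer}
\left|\oint_{\{t=s\}}\chi B[u]-\int_{\{0\leq t<s\}}\chi\,dm_u\right|\leq C\sqrt s
\end{equation}
with $C$ independent of $j$. The lemma then follows by letting first $j\to\infty$ and then $s\to0$.

Consider first a smooth function with $\nabla u$ and $\onabla^2u$ bounded. Write $h=h[u]$, $Q=Q[u]$, $Q_0=Q-\frac12h^2I$ and $S=S(h,Q)$, and put
\[ \mathcal{R}:=1+|\onabla h|+t|\partial_th|+t|\onabla h|^2. \]
By~\eqref{eqn:split} and~\eqref{eqn:tangential}, and by differentiating $B$,
\begin{align*}
\sigma_k(P[u])&=\sigma_{k-1}(Q_0)\,\partial_th-T_{k-2}(Q_0)(\onabla h,\onabla h)+O(\mathcal{R}),\\
\partial_tB[u]&=\sigma_{k-1}(Q_0)\,\partial_th+\langle S,\onabla^2h\rangle+O(\mathcal{R}).
\end{align*}
The tensor $\onabla_cQ_{ab}-\onabla_aQ_{cb}$ is bounded by the Ricci identity. The divergences of the Newton tensors of $Q$ involve derivatives of $Q$ only through this tensor. Therefore $\odelta S=T_{k-2}(Q_0)(\onabla h)+O(1)$, and
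\[ \partial_tB[u]-\sigma_k(P[u])=\odelta\left(S(\onabla h)\right)+O(\mathcal{R}). \]
Multiplying by $\chi$ and integrating gives, for $0<s'<s$,
\[ \left|\oint_{\{t=s\}}\chi B[u]-\oint_{\{t=s'\}}\chi B[u]-\int_{\{s'<t<s\}}\chi\,\sigma_k(P[u])\,dv\right|\leq C\int_{\operatorname{supp}\chi\times(0,s)}\mathcal{R}. \]
By mollification this also holds for the functions in the lemma. For these, $\partial_th\geq-C$ and $h$ is bounded, so $\int_0^s|\partial_th|\,dt\leq C$. Moreover, $\sigma_2(P[u])\geq0$ and~\eqref{eqn:split} give $|\onabla h|^2\leq C(1+|\partial_th|)$. The right-hand side is therefore $O(\sqrt s)$. Letting $s'\to0$ proves~\eqref{eqn:layer}.
\end{proof}

We next recall two known estimates for smooth solutions of
\[ \sigma_k(P[u])^{1/k}=Fe^{-au}, \qquad P[u]\in\Gamma_k^+, \]
where $F>0$, $0\leq a\leq N$ and $\|F\|_{C^2}\sup e^{-au}\leq\Lambda$. On an interior ball of radius $r\leq1$,
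\begin{equation}
\label{eqn:interior}
\sup_{B_{r/2}}\left(|\nabla u|^2+|\nabla^2u|\right)\leq C(g,\Lambda)\,r^{-2};
\end{equation}
see~\cite{Chen2005,GuanWang2003a}. If $\eta u=0$, then $|\nabla u|^2+|\nabla^2u|$ is also bounded up to $M$, by a constant which depends in addition on $\inf Fe^{-au}$. This is~\cite[Theorem~5]{Chen2009} in the locally conformally flat case and~\cite[Theorem~6]{Chen2009} when $k=2$.

\begin{lem}
\label{lem:neumann}
For every positive $f\in C^\infty(X)$ there is a $u\in\mN\cap\mC$ with $\eta u=0$ and $\nu_u=\mu f\,dv/\int_Xf\,dv$.
\end{lem}

\begin{proof}
For $0<a\leq N$ we solve $\sigma_k(P[u])=fe^{-au}$, $\eta u=0$, by the continuity method, starting from $f=\sigma_k(P)$. The linearization is invertible because $a>0$. Evaluating the equation at the extrema of $u$ gives $|au|\leq C$. The estimates just recalled bound $\nabla u$ and $\nabla^2u$, and~\cite{LiebermanTrudinger1986} and Schauder theory bound the higher derivatives. All these bounds are independent of $a$. If $\gamma>0$, take $a=\gamma$. If $\gamma=0$, take a limit of $u-\max u$ as $a\to0$. In both cases $\nu_u$ is a multiple of $f\,dv$. Adding a constant puts $u$ in $\mN$, and then $\nu_u(X)=\mu$.
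\end{proof}

We now come to the main result of this section. Write
\[ \sn{u}:=\|\nabla u\|_{L^\infty(X)}^2+\sup_{0\leq s\leq t_0}\|\onabla^2u\|_{L^\infty(\{t=s\})}. \]
This quantity is lower semicontinuous under uniform convergence.

\begin{thm}
\label{thm:prescribe}
Let $f\in C^{1,1}(M)$ satisfy $\oint f\,dA=\mu$, and suppose that on each component of $M$ either $f>0$ or $f\equiv0$. Let $\Theta$ be the essential supremum of $|\onabla\log f|^2+|\onabla^2\log f|$ on $\{f>0\}$. Then there is an admissible $u\in\mN$ with $\nu_u=f\,dA$, that is,
\[ \sigma_k(P[u])=0 \ \text{ a.e.\ in $X$}, \qquad B[u]=fe^{-\gamma u} \ \text{ a.e.\ on $M$}. \]
It has the following properties, where $C$ and $C_\delta$ are independent of $f$.
\begin{enumerate}
\item $\oint(u-v)f\,dA\geq0$ for all $v\in\mN$.
\item $e^{-(N-2)u/2}\leq C(1+\sup f)$.
\item $\sn{u}\leq\delta\Theta+C_\delta\left(1+\sup_Mfe^{-\gamma u}\right)^{2/(2k-1)}$ for all $\delta\in(0,1)$.
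\item $|\nabla u|^2+|\nabla^2u|\leq Ct^{-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty([0,1))$ with integral one, and put $\rho_\varepsilon=\varepsilon^{-1}\chi(t/\varepsilon)+\varepsilon$. Define $f_\varepsilon$ on $M$ by smoothing $\log f$ where $f>0$, and by $f_\varepsilon=\varepsilon$ elsewhere. Extend it to a positive smooth function on $X$ which is independent of $t$ on the collar. We can arrange that $f_\varepsilon\to f$ uniformly on $M$, that $f_\varepsilon\leq C(1+\sup f)$, that $f_\varepsilon^{1/k}$ is bounded in $C^2(X)$, and that
\[ |\onabla\log f_\varepsilon|^2+|\onabla^2\log f_\varepsilon|\leq C(\Theta+1) \]
on the collar. Lemma~\ref{lem:neumann} gives $u_\varepsilon\in\mN\cap\mC$ with $\eta u_\varepsilon=0$ and
\[ \psi_\varepsilon:=\sigma_k(P[u_\varepsilon])=\lambda_\varepsilon\rho_\varepsilon f_\varepsilon e^{-\gamma u_\varepsilon}, \qquad \lambda_\varepsilon\to1. \]
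In particular, $\nu_{u_\varepsilon}\to f\,dA$ weakly.

Lemma~\ref{lem:N}(2) with $v=0$ gives $\int u_\varepsilon\,d\nu_{u_\varepsilon}\geq0$. By Jensen's inequality and Lemma~\ref{lem:N}(3),
\[ \mu\leq\int e^{(N-2)u_\varepsilon/2}\,d\nu_{u_\varepsilon}\leq C(1+\sup f)\min e^{(N-2)u_\varepsilon/2}. \]
So $u_\varepsilon$ satisfies (2). On $\{t\geq\varepsilon\}$ we have $\rho_\varepsilon=\varepsilon$. Hence on any fixed interior ball~\eqref{eqn:interior} applies with $\Lambda=1$ once $\varepsilon$ is small. Together with Proposition~\ref{prop:estimate}, this bounds $\sn{u_\varepsilon}$. Since $u_\varepsilon$ has a zero, a subsequence converges uniformly to some $u\in\mN$ satisfying (2) and (4). Lemma~\ref{lem:stability} shows that $u$ is admissible and that $\nu_u=f\,dA$. Lemma~\ref{lem:N}(2) gives (1).

By uniform convergence, for small $\varepsilon$ we have $\psi_\varepsilon\leq R^{2k-1}(\rho_\varepsilon+1)$ with $R^{2k-1}=1+\sup_Mfe^{-\gamma u}$. A second application of Proposition~\ref{prop:estimate} gives (3).
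\end{proof}

\section{Inequality}
\label{sec:inequality}

By Lemma~\ref{lem:B}(3), the $H_k$-curvature of an admissible metric is controlled by the intrinsic scalar curvature of the boundary:
\begin{equation}
\label{eqn:pointwise}
H_k\leq c_{n,k}\left(\tfrac2n\oJ\right)^{k-\frac12}.
\end{equation}
We combine this with Theorem~\ref{thm:prescribe} and the solution of the Yamabe problem on closed manifolds~\cite{Aubin1976,Schoen1984}.

\begin{prop}
\label{prop:inequality}
The inequalities~\eqref{eqn:inequality} hold. If $Y_k(X)=Y_\ast$, then:
\begin{enumerate}
\item the infimum in~\eqref{eqn:Yk} is attained by an admissible $u\in\mN$ with $\sigma_k^{g_u}=0$ and $H_k^{g_u}$ constant;
\item $X$ is conformally equivalent to the ball.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\tr P^\top>0$, we have $0<Y(M_1)\leq Y(S^n)$. Let $\widehat g=e^{2v}\og$ be a Yamabe minimizer on $M_1$ with scalar curvature $n(n-1)$. Its volume is
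\[ V_1=\omega_n\left(Y(M_1)/Y(S^n)\right)^{n/2}. \]
Put $\lambda=\mu/V_1$. Apply Theorem~\ref{thm:prescribe} with $f=\lambda e^{nv}$ on $M_1$ and $f=0$ on the other components. Let $u$ be the solution, and put $w=u-v\in C^{1,1}(M_1)$. Then $H_k^{g_u}=\lambda e^{-nw}$ on $M_1$, and~\eqref{eqn:pointwise} reads
\begin{equation}
\label{eqn:w}
\lambda e^{-\gamma w}\leq c_{n,k}\left(1-\tfrac2n\widehat\Delta w-\tfrac{n-2}{n}|\widehat\nabla w|^2\right)^{k-\frac12} \quad\text{a.e.}
\end{equation}
Bony's maximum principle~\cite{Bony1967}, applied at a minimum of $w$, gives $\lambda\leq c_{n,k}e^{\gamma\min w}$. Also $V(u)\geq e^{n\min w}V_1$. By~\eqref{eqn:Yk},
\[ Y_k(X)\leq\lambda V_1V(u)^{-\gamma/n}\leq\lambda e^{-\gamma\min w}V_1^{\frac{2k-1}{n}}\leq c_{n,k}V_1^{\frac{2k-1}{n}}\leq Y_\ast. \]
This is~\eqref{eqn:inequality}.

Suppose that equality holds throughout. If $\gamma>0$, then $V(u)=e^{n\min w}V_1$, so $M=M_1$ and $w$ is constant. If $\gamma=0$, then $\lambda=c_{n,k}$, so~\eqref{eqn:w} gives $\widehat\Delta w\leq0$ and $w$ is again constant. In this case $g$ has positive Ricci curvature~\cite{GuanViaclovskyWang2003}. The second variation of a shortest geodesic between two components of the totally geodesic boundary then shows that $M=M_1$. This proves (1).

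For (2), the equality $Y(M)=Y(S^n)$ and Obata's theorem show that $\widehat g$ is the unit round metric~\cite{Aubin1976,Obata1971,Schoen1984}. Add a constant to $u$ so that $\og_u=\widehat g$. Equality holds in~\eqref{eqn:pointwise}, so $H^{g_u}=1$ a.e.\ by Lemma~\ref{lem:B}(3). The function $\Psi=e^{(N-2)u/2}$ is a supersolution for the conformal Laplacian of $g$. Let $\Psi_0$ be the solution with the same boundary values. Then $\Psi_0$ is smooth and $0<\Psi_0\leq\Psi$, so $\eta\Psi_0\geq\eta\Psi$. Thus $\Psi_0^{4/(N-2)}g$ is scalar flat, with unit round boundary and $H\geq1$.

Attach the exterior of the Euclidean unit ball along $M$. The result is asymptotically flat with mass zero, and its corner satisfies the mean curvature condition of~\cite{Miao2002}. The positive mass theorem holds in all dimensions~\cite{BrendleWang2026,SchoenYau1979,SchoenYau2017}. By the rigidity statement in its version with corners~\cite{McFeronSzekelyhidi2012,Miao2002}, the glued manifold is Euclidean space. Hence $X$ is conformally a ball.
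\end{proof}

\section{A Liouville theorem}
\label{sec:liouville}

In this section the background is the flat half-space $\bR^n\times[0,\infty)$, whose boundary we identify with $\bR^n$. We classify the possible blow-up limits. They are not known to be smooth or regular at infinity, so the results of~\cite{CaseWang2018,ChenWei2026,Wu2026} do not apply to them.

\begin{thm}
\label{thm:liouville}
Let $\kappa\colon\bR\to(0,\infty)$ be smooth and nonincreasing. Let $u$ be admissible on $\bR^n\times[0,\infty)$, with $|\nabla u|\leq C/t$. Suppose that $\sigma_k^{g_u}=0$ a.e.\ in the interior and $H_k^{g_u}=\kappa(u)$ a.e.\ on $\bR^n$. Then
\begin{equation}
\label{eqn:bubble}
u(x,t)=a-\log\left(|x-x_0|^2+(t+b)^2\right)
\end{equation}
for some $a\in\bR$, $b>0$ and $x_0\in\bR^n$. That is, $g_u$ is a flat ball with one boundary point removed.
\end{thm}

We use moving spheres, with the treatment of infinity due to Li and Li~\cite{LiLi2005}. For $\sigma_k>0$ and constant $H_k$, see~\cite{ChuLiLi2024,Wei2026}. Our interior equation is degenerate, so we use only a weak maximum principle in the interior and prove a strong one along the boundary. Three lemmas are needed.

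First, we examine contact with a strictly admissible function.

\begin{lem}
\label{lem:contact}
Let $u$ and $v$ be $C^{1,1}_{\mathrm{loc}}$ in the interior of their domain. Suppose that $\sigma_k(P[u])=0$ and $P[v]-\delta I\in\oG{k}$ a.e., where $\delta>0$.
\begin{enumerate}
\item The function $u-v$ has no interior local maximum.
\item Suppose that $u$ and $v$ are admissible and that $u-v$ has a local maximum at $x_0\in\bR^n$. Then $\operatorname{ess\,sup}(B[u]-B[v])\geq0$ on every neighborhood of $x_0$ in $\bR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_0$ be a local maximum, and put $q=\varepsilon|x-x_0|^2+p\cdot x$. For small $\varepsilon$ and much smaller $|p|$, the function $u-v-q$ has a local maximum at a point $x_p$ near $x_0$.

Suppose that $x_0$ is interior. The Lipschitz map $\nabla(u-v-\varepsilon|x-x_0|^2)$ sends $x_p$ to $p$, so the points $x_p$ do not form a null set. Hence we can choose $x_p$ at which both functions are twice differentiable and the hypotheses hold. There $P[u]\geq P[v]-C\varepsilon I\in\Gamma_k^+$, which contradicts $\sigma_k(P[u])=0$.

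If $x_0\in\bR^n$, take $p\in\bR^n$. By (1), applied to $v+q$, we have $x_p\in\bR^n$. The same argument with the tangential gradient shows that these points do not form a null set in $\bR^n$. At almost all of them, $h[u]\geq h[v]$ and $Q[u]+C\varepsilon I\geq Q[v]$. Lemma~\ref{lem:B}(2) gives $B[u]\geq B[v]-C\varepsilon$ there. Now let $\varepsilon\to0$.
\end{proof}

Second, the weak comparison principle holds with one exceptional boundary point.

\begin{lem}
\label{lem:weak}
Let $\Omega\subset\bR^N$ be open and bounded, and let $y_0\in\partial\Omega$. Let $u,v\in C^{1,1}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega\setminus\{y_0\})$ satisfy $\sigma_k(P[u])=0$ and $P[v]\in\oG{k}$ a.e. Suppose that $u$ is bounded above, that $v$ is bounded below, and that $u\leq v$ on $\partial\Omega\setminus\{y_0\}$. Then $u\leq v$ in $\Omega$.
\end{lem}

\begin{proof}
Put $w=C-\frac12\log|y-y_0|-\frac12\log(1+|y|^2)$, with $C$ so large that $w\geq u$. This is the average of a cylindrical and a spherical conformal factor. By~\eqref{eqn:convex}, $P[w]-\delta I\in\oG{k}$ on $\Omega$ for some $\delta>0$. For $0<\theta<1$, Lemma~\ref{lem:contact}(1) and~\eqref{eqn:convex} show that $u-(1-\theta)v-\theta w$ has no interior maximum. This function is nonpositive on $\partial\Omega\setminus\{y_0\}$ and tends to $-\infty$ at $y_0$, so it is nonpositive. Let $\theta\to0$.
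\end{proof}

Third, there is a Hopf lemma in the tangential directions.

\begin{lem}
\label{lem:hopf}
Let $D\subset\bR^n$ be an open ball, and let $F\colon\bR\to(0,\infty)$ be smooth. Let $u$ and $v$ be admissible near $\overline D\times[0,t_1]$, with $u\leq v$ and $\sigma_k(P[u])=0$ on this cylinder. Suppose that on $D$ we have $u<v$ everywhere, and $B[u]\leq F(u)$ and $B[v]\geq F(v)$ a.e. If $u=v$ at $y\in\partial D$, then $\onabla(v-u)(y)\neq0$.
\end{lem}

\begin{proof}
We may take $D$ to be the unit ball. Since $Q[v]$ is bounded and $B[v]$ has a positive lower bound, $h[v]\geq2c$ on $D$ for some $c>0$. Put
\[ \widetilde v(x,t)=v(x,0)-ct-Kt^2. \]
For $4Kt\leq c$, the matrix $P[\widetilde v]^\top=Q[v](x,0)-\frac12(c+2Kt)^2I$ lies in a fixed compact subset of $\Gamma_{k-1}^+$. The mixed entries of $P[\widetilde v]$ are bounded, and its normal entry is $2K+O(1)$. By~\eqref{eqn:split} we can fix $K$ so that $P[\widetilde v]$ lies in a compact subset of $\Gamma_k^+$. By~\eqref{eqn:semiconcave} we can then decrease $t_1$ so that $4Kt_1\leq c$ and $\widetilde v-v\geq ct/2$ on the cylinder.

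For $\alpha\geq2$ put $\beta(x)=\chi(1-|x|^2)$, where $\chi(0)=0$ and $\chi'(s)=1+\min\{\alpha s,1\}$. Then
\[ 0\leq\beta\leq2, \qquad |\onabla\beta|\leq4, \qquad \onabla^2\beta\geq-4I, \]
and $\onabla^2\beta=4\alpha\,x\otimes x+O(1)$ where $1-|x|^2<1/\alpha$. Define
\[ w=(1-\theta)v+\theta\widetilde v-\varepsilon\beta, \qquad \theta=C_1\varepsilon. \]
All constants below are independent of $\alpha$ and of the small number $\varepsilon$. We fix $C_1$ so large that the following hold.
\begin{itemize}
\item $P[w]-\varepsilon I\in\oG{k}$, by~\eqref{eqn:convex}.
\item $w$ is admissible, since on $D$ we have $h[w]\geq c$, $Q[w]\geq Q[v]-C\varepsilon I$ and $h[w]^2\leq h[v]^2-2c^2\theta$.
\item $w\geq v\geq u$ on the top and on the side of the cylinder.
\end{itemize}

Suppose that $u-w$ has a positive maximum. By Lemma~\ref{lem:contact}(1) it is attained at some $x_0\in D$, and near $x_0$ we have $0<v-u<2\varepsilon$ on $D$. If $\varepsilon$ is small in terms of $\alpha$, this forces $1-|x_0|^2<1/\alpha$. So near $x_0$,
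\[ h[w]=h[v]+O(\varepsilon), \qquad Q[w]=Q[v]+4\alpha\varepsilon\,x\otimes x+O(\varepsilon). \]
By Lemma~\ref{lem:B}(1) there is a $c'>0$ such that, a.e.\ near $x_0$,
\[ B[w]-B[u]\geq F(v)-F(u)+c'\alpha\varepsilon-C\varepsilon-C\alpha^2\varepsilon^2\geq\varepsilon, \]
provided that we choose first $\alpha$ large and then $\varepsilon$ small. This contradicts Lemma~\ref{lem:contact}(2). Hence $v-u\geq\varepsilon\beta$ on $D$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Since $\sigma_1(P[u])\geq0$ and $h[u]\geq0$, the even extension of $\Psi=e^{(N-2)u/2}$ is superharmonic on $\bR^N$. Hence
\begin{equation}
\label{eqn:lower}
u(y)\geq-2\log(1+|y|)-C.
\end{equation}
Let $a\in(-\infty,\infty]$ be the lower limit of $u(y)+2\log|y|$ as $y\to\infty$ in $\bR^n$. For $x\in\bR^n$ and $\lambda>0$ put
\[ u_{x,\lambda}(y):=u\left(x+\frac{\lambda^2(y-x)}{|y-x|^2}\right)+2\log\frac{\lambda}{|y-x|}. \]
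Away from $x$ this function is admissible and $\sigma_k$-flat. Put $F(s)=e^{(2k-1)s}\kappa(s)$. Then $B[u]=F(u)$, and the monotonicity of $\kappa$ gives $B[u_{x,\lambda}]\leq F(u_{x,\lambda})$ where $|y-x|\geq\lambda$.

Let $I_x$ be the set of $\lambda$ for which $u_{x,\lambda}\leq u$ on $\bR^n\setminus B_\lambda(x)$. It contains all small $\lambda$. Indeed, near $x$ the inequality holds because $u(x+r\vartheta)+\log r$ increases for small $r$, uniformly in the unit vector $\vartheta$, and elsewhere it follows from~\eqref{eqn:lower}. If $\lambda\in I_x$, then $u(x)+2\log\lambda\leq a$. Moreover, by~\eqref{eqn:lower}, Lemma~\ref{lem:weak} applies to $u$ and $u_{x,\lambda}$ in the half-ball of radius $\lambda$ about $x$. After inversion it gives $u_{x,\lambda}\leq u$ on the whole exterior of that half-ball.

Let $\lambda(x)=\sup\{\lambda:(0,\lambda]\subset I_x\}$. We claim that
\begin{equation}
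\label{eqn:critical}
u(x)+2\log\lambda(x)=a.
\end{equation}
Otherwise $\lambda=\lambda(x)$ is finite, and $u-u_{x,\lambda}$ has a positive lower limit at infinity in $\bR^n$. If this function vanished somewhere in $\bR^n\setminus\overline{B_\lambda(x)}$, a small ball in its positivity set would touch its zero set at such a point. The tangential gradient vanishes there, contrary to Lemma~\ref{lem:hopf}. So $u-u_{x,\lambda}>0$ on $\bR^n\setminus\overline{B_\lambda(x)}$. By Lemma~\ref{lem:hopf} again, its radial derivative is positive on $\bR^n\cap\partial B_\lambda(x)$. Since $u\rvert_{\bR^n}$ is $C^1$, all slightly larger radii belong to $I_x$. This contradiction proves~\eqref{eqn:critical}.

If $a=\infty$, then $I_x=(0,\infty)$ for every $x$. Letting the spheres converge to arbitrary hyperplanes shows that $u$ is constant on $\bR^n$. Then $Q[u]=0$, so $B[u]=0$, which is false. Thus $a<\infty$.

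For $y\in\bR^n$ put $z=y/|y|^2$ and $\widetilde u(z)=u(y)+2\log|y|$. Expanding the inequality $u\geq u_{x,\lambda(x)}$ at infinity and using~\eqref{eqn:critical}, we find
\[ \widetilde u(z)\geq a+p(x)\cdot z+o(|z|), \qquad p(x):=2x+e^{a-u(x)}\onabla u(x). \]
Since $\tr Q[u]\geq0$, the positive function $e^{(n-2)\widetilde u/2}$ is superharmonic on $\bR^n\setminus\{0\}$. It extends to a superharmonic function on $\bR^n$ whose value at $0$ is its lower limit $e^{(n-2)a/2}$. If $p$ took two different values, the averages of this function over small spheres about $0$ would exceed that value. So $p\equiv2x_0$ for some $x_0$. Integrating gives $e^{a-u}=|x-x_0|^2+b^2$ on $\bR^n$, with $b>0$.

Let $u_\ast$ be the right-hand side of~\eqref{eqn:bubble}, so that $u=u_\ast$ on $\bR^n$. Given $y=(y',t)$, choose $x\in\bR^n$ with $|x-y'|=t$ and $|x|=|y'|+t\geq|y|$. Then $B_{t/2}(y)\subset B_{2t}(x)$. The gradient bound and superharmonicity give
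\[ \Psi(y)\leq Ct^{-N}\int_{B_{2t}(x)}\Psi\leq C\Psi(x)\leq C(1+|y|)^{2-N}. \]
With~\eqref{eqn:lower}, this shows that $u-u_\ast$ is bounded. Identify the half-space, equipped with $g_{u_\ast}$, with a Euclidean ball minus a boundary point. Applying Lemma~\ref{lem:weak} there to $u-u_\ast$ and $0$, in both orders, gives $u=u_\ast$.
\end{proof}

\section{Minimizers}
\label{sec:minimizers}

In view of~\eqref{eqn:Yk}, we want to maximize $V$ on $\mN$. Put $V_\ast=\sup_{\mN}V$, which is not yet known to be finite. For $0<\tau\leq1$ define
\[ G_\tau(s):=\int_{-\infty}^s\frac{e^{nr}}{(1+\tau e^r)^n}\,dr. \]
This function is strictly convex, $G_\tau'\leq\tau^{-n}$, and $nG_\tau(s)$ increases to $e^{ns}$ as $\tau\to0$. The first two derivatives of $\log G_\tau'$ are bounded independently of $\tau$. We solve the truncated problem by iterating Theorem~\ref{thm:prescribe}.

\begin{lem}
\label{lem:truncated}
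The functional $\oint G_\tau(u)\,dA$ has an admissible maximizer $u_\tau$ in $\mN$ with
\[ \sigma_k^{g_{u_\tau}}=0, \qquad H_k^{g_{u_\tau}}=\frac{\mu}{V_\tau}\left(1+\tau e^{u_\tau}\right)^{-n}, \qquad V_\tau:=\oint G_\tau'(u_\tau)\,dA. \]
Moreover, with $C$ independent of $\tau$,
\begin{equation}
\label{eqn:uniform}
\sn{u_\tau}\leq C\left(1+\sup_MB[u_\tau]\right)^{\frac2{2k-1}}, \qquad |\nabla u_\tau|^2+|\nabla^2u_\tau|\leq Ct^{-2}.
\end{equation}
\end{lem}

Here and below $B[u_\tau]$ denotes the continuous representative given by the equation.

\begin{proof}
Write $G=G_\tau$. Let $\mN'$ be the set of $u\in\mN$ with $\sn{u}<\infty$ and $\oint G(u)\geq\oint G(0)$. The suprema of $\oint G$ over $\mN'$ and $\mN$ agree, because smooth functions are dense in $\mN$. Since $G(s)\leq C(\tau)e^{(N-2)s/2}$, Lemma~\ref{lem:N}(3) gives $u\geq-C(\tau)$ for all $u\in\mN'$.

For $u\in\mN'$, let $\widehat u$ be a solution given by Theorem~\ref{thm:prescribe} for
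\[ f=\mu G'(u)\Big/\oint G'(u)\,dA. \]
Then $f\leq C(\tau)$, and $\Theta\leq C\sn{u}$ with $C$ independent of $\tau$. Parts (2) and (3) of that theorem give a constant $K=K(\tau)$ such that
\[ \sn{\widehat u}\leq\tfrac12\sn{u}+K. \]
Part (1) gives $\oint(\widehat u-u)G'(u)\,dA\geq0$. By strict convexity, $\oint G(\widehat u)\geq\oint G(u)$, with equality only if $\widehat u=u$ on $M$.

The set $\mZ=\{u\in\mN':\sn{u}\leq3K\}$ is compact in $C^0(X)$, since each of its elements has a zero. The map $u\mapsto\widehat u$ preserves $\mZ$, and it takes each element of $\mN'$ into $\mZ$ after finitely many steps. Hence a maximizer $u$ of $\oint G$ on $\mZ$ is a maximizer on $\mN$. So is $u_\tau:=\widehat u$, and $u_\tau=u$ on $M$. This gives the equations. It also gives $\Theta\leq C\sn{u_\tau}$, so~\eqref{eqn:uniform} follows from parts (3) and (4) of Theorem~\ref{thm:prescribe}.
\end{proof}

\begin{prop}
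\label{prop:existence}
If $Y_k(X)<Y_\ast$, then $V_\ast$ is attained by an admissible $u\in\mN$ with $\sigma_k^{g_u}=0$ and $H_k^{g_u}=\mu/V_\ast$.
\end{prop}

\begin{proof}
Take $\tau_j\to0$, and write $u_j=u_{\tau_j}$ and $V_j=V_{\tau_j}$. For every $v\in\mN$,
\[ V(u_j)\geq n\oint G_{\tau_j}(u_j)\,dA\geq n\oint G_{\tau_j}(v)\,dA\to V(v). \]
Thus $V(u_j)\to V_\ast$. If $\sup_MB[u_j]$ is bounded along a subsequence, then~\eqref{eqn:uniform} and Lemma~\ref{lem:N}(1) give a uniform limit $u\in\mN$. It has the required properties by Lemma~\ref{lem:stability}.

Suppose instead that $r_j^{1-2k}:=\max_MB[u_j]\to\infty$, and let the maximum be attained at $x_j$. In Fermi coordinates centered at $x_j$, put
\[ w_j(y)=u_j(r_jy)-u_j(x_j), \qquad s_j=\tau_je^{u_j(x_j)}. \]
The rescaled background metrics converge smoothly to the flat half-space. With respect to them,
\[ B[w_j]=e^{(2k-1)w_j}\left(\frac{1+s_j}{1+s_je^{w_j}}\right)^n. \]
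Pass to a subsequence along which $s_j/(1+s_j)\to\theta\in[0,1]$. By~\eqref{eqn:uniform} and Lemma~\ref{lem:stability}, a further subsequence of $w_j$ converges to a function $w$ which satisfies the hypotheses of Theorem~\ref{thm:liouville} with $\kappa(s)=(1-\theta+\theta e^s)^{-n}$. So $g_w$ is a flat ball. Its $H_k$-curvature is constant, while $w\rvert_{\bR^n}$ is not. Hence $\theta=0$ and $H_k^{g_w}=1$, so
\[ s_j\to0, \qquad \int_{\bR^n}e^{nw}dx=Y_\ast^{\frac{n}{2k-1}}. \]
The equation at $x_j$ says that $\mu V_j^{-1}\bigl(r_je^{u_j(x_j)}\bigr)^{2k-1}=(1+s_j)^n\to1$. By Fatou's lemma,
\[ \liminf V_j\bigl(r_je^{u_j(x_j)}\bigr)^{-n}\geq\int_{\bR^n}e^{nw}dx. \]
Since $\gamma=n-(2k-1)$, these facts give
\begin{equation}
\label{eqn:threshold}
\liminf\mu V_j^{-\gamma/n}\geq Y_\ast.
\end{equation}

We claim that $\tau_je^{u_j}\to0$ uniformly on $M$. The function $B[u_j]$ is a constant multiple of $p(\tau_je^{u_j})$, where $p(s)=s^{2k-1}(1+s)^{-n}$. Thus $p(\tau_je^{u_j})\leq p(s_j)\to0$. So for each $\varepsilon>0$ and all large $j$, the function $\tau_je^{u_j}$ omits the value $\varepsilon$ on $M$. By parts (1) and (3) of Lemma~\ref{lem:N}, each component of $M$ contains a point where $u_j\leq C$. The claim follows by connectedness.

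Consequently $V_j/V(u_j)\to1$, and~\eqref{eqn:Yk} gives $\mu V_j^{-\gamma/n}\to Y_k(X)$. This contradicts~\eqref{eqn:threshold}.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inequality}, $Y_k(X)\leq Y_\ast$. Apply Proposition~\ref{prop:inequality}(1) if equality holds, and Proposition~\ref{prop:existence} otherwise. In both cases we obtain an admissible $u\in\mN$ with
\[ \sigma_k^{g_u}=0, \qquad H_k^{g_u}=\mu/V(u), \qquad Y_k(X)=\mu V(u)^{-\gamma/n}>0. \]
Rescaling $g_u$ so that $M$ has unit volume gives $H_k=Y_k(X)$. Any sequence in $\mN\cap\mC$ which converges uniformly to $u$ gives, after the same rescaling, the required minimizing sequence.

The regularity of $u$ and the upper bound on the mean curvature are part of admissibility. Since $Q[u]$ is bounded and $B[u]$ has a positive lower bound, $h[u]\geq c>0$ a.e.\ on $M$. By~\eqref{eqn:semiconcave} this holds everywhere.
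\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
By Proposition~\ref{prop:inequality}, it remains only to show that $Y_k(X)=Y_\ast$ when $X$ is the ball. Transfer the metric of Theorem~\ref{thm:main} to the half-space by a M\"obius transformation. Its conformal factor is Lipschitz on the ball, so on the half-space $|\nabla u|\leq C(1+|y|)^{-1}$. By Theorem~\ref{thm:liouville} the metric is a flat ball. Its boundary has unit volume, so its $H_k$-curvature $Y_k(X)$ equals $Y_\ast$.
\end{proof}

\begin{remark}
When $N=2k$, the quotient defining $Y_k(X)$ is constant on $\mC_k$. If $X$ is not conformally a ball, Proposition~\ref{prop:existence} still produces an extremal metric: it minimizes the conformal primitive $\mS$ among the elements of $\overline{\mC}$ with the same boundary volume.
\end{remark}

\end{document}
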